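\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{constraint}{Constraint}

\newcommand{\xb}{\overline{x}}
\newcommand{\yb}{\overline{y}}
\newcommand{\wt}{\widetilde{w}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\sgn}{\operatorname{sign}}

\begin{document}

\title{A Short Proof of Fast Convergence in Ongoing Markets\\ with Finite Warehouses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the main theorem of Cole, Fleischer and
Rastogi: in an ongoing Fisher market with weak gross substitutes and bounded
elasticity, asynchronous tatonnement removes both the excess demands and the
warehouse imbalances at a geometric rate. The update rule and the potential are
theirs. Our hypotheses are slightly weaker, and our rates are better by constant
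factors.

The proof rests on two observations:
\begin{itemize}
\item The potential of a good is a nonnegative combination of four absolute values.
\item A price update subtracts from the good's current excess spending a fraction,
at most one half, of its average excess spending.
\end{itemize}
The triangle inequality then replaces all of the original case analysis.
Integrating the resulting estimate also bounds the sizes of the warehouses.
\end{abstract}

\section{Introduction}

This paper asks how simply one can explain the convergence of prices in a market
whose sellers do not coordinate.

Each seller watches the sales of one good and revises its price at times of her
own choosing. Trade goes on in the meantime, and a warehouse absorbs the
difference between supply and demand. Two things can go wrong. A seller reacts to
average past demand, which the other sellers may already have made obsolete, so
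she can move her price in the wrong direction. Also, the imbalances accumulate in
the warehouses and have to be worked off later.

Cole, Fleischer and Rastogi~\cite{CFR} proved that a natural update rule overcomes
both problems when the goods are substitutes. We show that their theorem follows
from three short lemmas, none of which needs to know whether an update goes in
the right direction.

\subsection{The Market Problem}
\label{sec:model}

{\bf The Ongoing Fisher Market.}
There are $n$ goods, and time is continuous and measured in days. Good $i$ is
supplied at rate $w_i>0$. At positive prices $p=(p_1,\dots,p_n)$ it is bought at
rate $x_i=x_i(p)\ge 0$. Its seller has a warehouse with capacity $c_i$, current
stock $s_i$ and ideal stock $s_i^*$, and $ds_i/dt=w_i-x_i$. The buyers receive $M$
units of money per day. Prices $p^*$ are an \emph{equilibrium} if $x_i(p^*)=w_i$
for all $i$.

\smallskip\noindent
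{\bf Market Properties.}
We assume the following throughout.
\begin{enumerate}
\item \emph{Weak gross substitutes} (WGS): $x_j$ is non-decreasing in $p_i$ for $j\ne i$.
\item \emph{Bounded elasticity}: $x_i/p_i\le-\partial x_i/\partial p_i\le Ex_i/p_i$,
for some constant $E\ge1$.
\item \emph{Budgets}: the total spending $\sum_jp_jx_j$ is at most $M$ and is
non-increasing in each price. This includes the setting of~\cite{CFR}, in which
it is constant.
\end{enumerate}

\noindent
{\bf Price Updates.}
Fix parameters $\lambda,\kappa>0$. The \emph{target demand} for good $i$
is\footnote{Section 2.4 of~\cite{CFR} prints the opposite sign. The sign here is
the one used in the analysis of~\cite{CFR}, and in~\cite{CCR}.}
\[
\wt_i=w_i+\kappa(s_i-s_i^*).
\]
At time $t$, let $\tau_i$ be the time of the latest update to $p_i$ (initially
$0$), and let $\xb_i$ be the average of $x_i$ over $[\tau_i,t]$, with $\xb_i=x_i$
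if $t=\tau_i$. An update adds to $p_i$ the amount
\begin{equation}
\label{eq:rule}
\Delta_i=\lambda p_i\cdot\operatorname{median}\Bigl\{-1,\ \frac{\xb_i-\wt_i}{w_i},\ 1\Bigr\}.
\end{equation}
Every price is updated at least once a day, meaning that $t-\tau_i\le1$ always,
and a bounded time interval contains finitely many updates. Otherwise the
schedule is arbitrary. Coinciding updates are carried out one after another, and
bounds assumed on the demands apply to the intermediate states too.

\subsection{Previous Work}

Tatonnement goes back to Walras~\cite{Walras}. Arrow, Block and
Hurwicz~\cite{ABH} proved that its continuous form is stable for gross
substitutes. For WGS markets, McKenzie~\cite{McK} used the money value of the
positive excess demand as a Lyapunov function, a forerunner of the potential
below. Codenotti, McCune and Varadarajan~\cite{CMV} gave a discrete synchronous
version with a polynomial running time.

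The ongoing market is due to Cole and Fleischer~\cite{CF}. The closest work to
ours is the later analysis by Cole, Fleischer and Rastogi~\cite{CFR}. They define
a potential that falls steadily between updates and does not rise at an update.
To prove the first property, they distinguish the possible orders of $x_i$,
$\xb_i$ and the target, and then whether the warehouse imbalance is large or
small. To prove the second, they cut an update at the point where the demand
crosses the target, and treat moves toward and away from the target separately.
Each move is divided into a spending-neutral part and a remainder, with further
cases for its sign and size. Their warehouse bound adds an argument that counts
price increases and decreases.

Cheung, Cole and Rastogi~\cite{CCR} adapted this technique to markets with
complements, using steps proportional to the elapsed time $t-\tau_i$. For such
steps and CES utilities, Cheung and Cole~\cite{CC} later gave a discrete amortized
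analysis based on a convex potential; it does not include warehouses. Dvijotham,
Rabani and Schulman~\cite{DRS} used a contraction argument for a different
process, in which sellers best-respond. We know of no earlier proof of the theorem
of~\cite{CFR} that is simpler than the original.

\subsection{Our Contribution}

The potential of~\cite{CFR} involves the length of the smallest interval
containing three numbers. That length is half the sum of their pairwise
distances. In this form the decrease between updates is one differentiation, in
which the troublesome terms cancel (Lemma~\ref{lem:between}). The same three
distances bound the excess spending after an update, through a single linear
identity (Lemma~\ref{lem:update}). The two lemmas also show that the integral over
all time of $|x_i-\wt_i|$ is bounded, and this replaces the counting argument for
the warehouses.

We take from~\cite{CFR} the potential, the plan of treating updates and the time
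between them separately, and the idea of a fast initial phase in the warehouse
bound. Lemmas~\ref{lem:transfer} and~\ref{lem:price} are versions of elementary
facts that appear there. Everything we use is proved below. We do not treat the
variants in~\cite{CFR} with fast updates, inaccurate data or indivisible goods.

\section{Results}

\subsection{Convergence in the Ongoing Market}

Fix constants $\alpha_1>0$, $1<\alpha_2<2$ and $d\ge2$, and write
\[
a=\lambda\alpha_1,\qquad B=\max\{\tfrac32,\,d-1\}.
\]
The potential of~\cite{CFR} is $\phi=\sum_i\phi_i$, where
\[
\phi_i=p_i\bigl[\spn(x_i,\xb_i,\wt_i)-a(t-\tau_i)|\xb_i-\wt_i|+\alpha_2|\wt_i-w_i|\bigr]
\]
and $\spn$ is the largest of its arguments minus the smallest. Let
$U=\sum_ip_i|\wt_i-w_i|$ be the cost of the warehouse imbalances.

\begin{constraint}
\label{cst:state}
For all $i$, $|\wt_i-w_i|\le\frac13w_i$ and $x_i\le d\,\wt_i$.
\end{constraint}

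\begin{constraint}
\label{cst:param}
$\frac12\alpha_2+\alpha_1B\le1$, \quad $\lambda E(1+\frac83d)\le1$, \quad and \quad
$4\kappa(1+\alpha_2)\le a$.
\end{constraint}

\begin{theorem}
\label{thm:main}
Suppose that Constraints~\ref{cst:state} and~\ref{cst:param} hold during $[t,t']$. Then
\[
\phi(t')\le e^{-\kappa(\alpha_2-1)(t'-t)/\alpha_2}\,\phi(t).
\]
If in addition $\phi\ge2\alpha_2U$ during $[t,t']$, then
$\phi(t')\le e^{-3a(t'-t)/8}\,\phi(t)$. In particular, over one day $\phi$ is
multiplied by at most $1-\frac{\kappa(\alpha_2-1)}{4}$, and under the additional
condition by at most $1-\frac{a}{8(1+\alpha_2)}$.
\end{theorem}

This contains Theorem 4 of~\cite{CFR}, in the general form stated and proved in
Section 3.4 of that paper. That theorem has the same daily factors, the second
under the stronger condition $\phi\ge2(1+2\alpha_2)U$. Its hypotheses include all
of ours except the middle inequality of Constraint~\ref{cst:param}. In its place
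it assumes $\lambda E\le\frac12$ and
\[
a+\tfrac43\lambda\Bigl(1+\frac{2Ed}{1-\lambda E}+\frac{\alpha_2}{2}\Bigr)\le1,
\]
which gives $\frac83\lambda Ed\le1-\lambda E$, our inequality.

The \emph{misspending} is
$S=\sum_ip_i(|x_i-w_i|+|\xb_i-w_i|+|\wt_i-w_i|)$. We will see that
$S/3\le\phi\le4S$, so $S$ decays at the same rate as $\phi$.

\medskip\noindent
{\bf Remark.}
Section 2.4 of~\cite{CFR} quotes the theorem with the values $\alpha_2=\frac32$,
$\alpha_1=\frac1{16}$, $\lambda E\le\frac1{17}$, $\lambda Ed\le\frac5{17}$ and
$\kappa\le a/10$. These satisfy Constraint~\ref{cst:param} when $d\le5$, a bound
that the general form in~\cite{CFR} also forces for these values. Some bound on $d$
is necessary. Take one good with $x=90/p$, $w=1$, $d=100$, $\lambda=1/340$ and
$\kappa=a/10$, starting from $p=1$ and $s=s^*$. If the first update is at time $1$,
then Constraint~\ref{cst:state} holds all day, yet $\phi$ goes from $89$ to
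$90-(1+\lambda)(1-\frac52\cdot89\kappa)>89$.

\subsection{Bounds on Warehouse Sizes}

As in~\cite{CFR}, suppose that $c_i=rw_i$ and $s_i^*=c_i/2$ for all $i$, and that
there is an equilibrium $p^*$. Put
\[
\mu=\min_ip_i^*w_i,\qquad
R=\frac{4(d-1)}{a}\ln\Bigl(1+\frac{4\phi(0)}{\mu}\Bigr).
\]

\begin{theorem}
\label{thm:war}
Suppose that Constraint~\ref{cst:param} holds, and that $x_i\le d\,\wt_i$ for all
$i$ as long as no warehouse is full or empty. If $r\ge8R$, $\kappa r\le\mu/(12M)$,
and initially $|s_i-s_i^*|\le c_i/4$ for all $i$, then for all $i$ and $t$,
\[
|s_i(t)-s_i^*|\le\bigl(\tfrac18+\tfrac14e^{-\kappa t}\bigr)c_i .
\]
Thus no warehouse ever fills or empties, and $|s_i-s_i^*|\le c_i/4$ from time
$(\ln2)/\kappa$ on. Also Constraint~\ref{cst:state}, and hence
Theorem~\ref{thm:main}, applies at all times.
\end{theorem}

The conditions on $r$ and $\kappa$ are compatible. When $\kappa r\le\frac1{12}$,
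the initial prices give a bound on $\phi(0)$ that is independent of both, so one
can choose $r$ first and then $\kappa$.

The corresponding result in~\cite{CFR} is Theorem 6. For the basic update rule it
requires $r\ge8(d-1)D$, where
$D=\frac{16(1+\alpha_2)}{a}\log\frac{2\phi(0)}{(1-a)\mu}$. Its proof also uses the
hypotheses of Theorem 4, and a bound that implies $\kappa r\le\mu/(18M)$ (the
constraint on $\alpha_3$ in Section 3.7 there). If $\phi(0)\ge\mu$, then
$(d-1)D\ge R$, so Theorem~\ref{thm:war} gives the same conclusions with a shorter
recovery time. If $\phi(0)<\mu$, Theorem~\ref{thm:war} still applies. However, $D$
may then be negative, and the capacity in~\cite{CFR} is set by a second term,
which depends on the range of the prices. We do not reproduce that term.

\subsection{Extensions}

The proof also covers steps that are scaled by the elapsed time, as proposed
in~\cite{CCR}. With $\kappa=0$ it yields the asynchronous one-time result,
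Theorem 3 of~\cite{CFR}. Both points are checked in Section~\ref{sec:ext}.

\section{The Analysis}

We measure everything in money.

\medskip\noindent
{\bf Notation.}
Let $h_i=t-\tau_i\in[0,1]$, and let
\[
y_i=p_i(x_i-\wt_i),\qquad \yb_i=p_i(\xb_i-\wt_i),\qquad u_i=p_i(\wt_i-w_i).
\]
We call $y_i$ and $\yb_i$ the current and the average \emph{excess spending}. Let
$L_i=|y_i-\yb_i|+|\yb_i|$ and $L=\sum_iL_i$, and note that $U=\sum_i|u_i|$.

The span of three numbers is half the sum of their pairwise distances. Hence
\begin{equation}
\label{eq:phi}
\phi_i=\tfrac12|y_i|+\tfrac12|y_i-\yb_i|+\bigl(\tfrac12-ah_i\bigr)|\yb_i|+\alpha_2|u_i| .
\end{equation}
Constraint~\ref{cst:param} gives $\alpha_1<\frac13$ and $\lambda\le\frac3{19}$, so
$a<\frac1{19}$ and all four coefficients are positive. Since $|y_i|\le L_i$,
\begin{equation}
\label{eq:upper}
0\le\phi\le L+\alpha_2U .
\end{equation}
Comparing~\eqref{eq:phi} with $S=\sum_i(|y_i+u_i|+|\yb_i+u_i|+|u_i|)$ gives
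$S/3\le\phi\le4S$.

\subsection{Convergence in the Ongoing Market}

In this subsection Constraints~\ref{cst:state} and~\ref{cst:param} are in force.
When a proof concerns a single good $i$, we omit the subscript from $p,x,w,y,u,h$,
their averaged and target versions, and $\Delta$.

\begin{lemma}
\label{lem:transfer}
Suppose that $p_i$ alone changes, by an amount $\Delta$ with
$|\Delta|\le\lambda p_i$. Then the spending $p_ix_i$ changes by $-\sgn(\Delta)\,T$,
where
\[
\sum_{j\ne i}\bigl|\text{change in }p_jx_j\bigr|\ \le\ T\ \le\
\frac{(E-1)\,x_i|\Delta|}{1-\lambda E}.
\]
\end{lemma}

\begin{proof}
By WGS the spending on each other good moves weakly in the direction of $\Delta$,
while the total spending moves weakly in the opposite direction. This gives the
sign and the first inequality. By bounded elasticity $p^Ex$ is non-decreasing in
$p$, so $T\le px\,|(1+\Delta/p)^{1-E}-1|$. By the mean value theorem this is at
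most $(E-1)x|\Delta|(1-\lambda)^{-E}$, and $(1-\lambda)^E\ge1-\lambda E$.
\end{proof}

\begin{lemma}
\label{lem:between}
Between updates, the right derivative of $\phi$ satisfies
\[
\frac{d\phi}{dt}\le-\tfrac34aL-\kappa(\alpha_2-1)U .
\]
\end{lemma}

\begin{proof}
Fix a good $i$. Between updates $p$ and $x$ are constant, $d\xb/dt=(x-\xb)/h$, and
$p\,d\wt/dt=\kappa p(w-x)=-\kappa(y+u)$. Therefore
\[
\frac{dy}{dt}=\kappa(y+u),\qquad
\frac{d(y-\yb)}{dt}=-\frac{y-\yb}{h},\qquad
\frac{d\yb}{dt}=\frac{y-\yb}{h}+\kappa(y+u),\qquad
\frac{du}{dt}=-\kappa u-\kappa y .
\]
(From an update of $p_i$ until the next update of any price, $\yb=y$ and the
quotients are $0$.) Whenever $dv/dt=-cv+b$, the right derivative of $|v|$ is at
most $-c|v|+|b|$. Differentiating~\eqref{eq:phi} term by term,
\begin{align*}
\frac{d\phi_i}{dt}
&\le\frac\kappa2|y+u|-\frac{|y-\yb|}{2h}
 +\bigl(\tfrac12-ah\bigr)\Bigl(\frac{|y-\yb|}{h}+\kappa|y+u|\Bigr)-a|\yb|
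 +\alpha_2\kappa(|y|-|u|)\\
&\le-aL_i+\kappa(1+\alpha_2)|y|-\kappa(\alpha_2-1)|u| .
\end{align*}
Now use $|y|\le L_i$ and $\kappa(1+\alpha_2)\le a/4$, and sum over the goods.
\end{proof}

\begin{lemma}
\label{lem:update}
A price update does not increase $\phi$.
\end{lemma}

\begin{proof}
Let good $i$ be updated; all symbols denote values just before the update.
Constraint~\ref{cst:state} gives $\frac34\wt\le w\le\frac32\wt$ and
$|\wt-w|\le\frac12\wt$.

We may assume that $|\xb-\wt|\le B\wt$. Otherwise $\xb>(B+1)\wt\ge x$, and we lower
$\xb$ to $(B+1)\wt$. By~\eqref{eq:phi} this only reduces the potential before the
update, and since $B\wt\ge w$ it does not alter the update.

Put $I=\wt|\Delta|$. Rule~\eqref{eq:rule} says that $\Delta$ has the sign of $\yb$
and that $\lambda|\yb|=|\Delta|\max\{w,|\xb-\wt|\}$. Hence
\begin{equation}
\label{eq:step}
I\le\tfrac43\lambda|\yb|\qquad\text{and}\qquad \lambda h|\yb|\le BI .
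\end{equation}
Let $T$ be as in Lemma~\ref{lem:transfer}. By $x\le d\,\wt$, \eqref{eq:step} and
Constraint~\ref{cst:param},
\[
T+I\le\Bigl(\frac{(E-1)d}{1-\lambda E}+1\Bigr)I
\le\frac{Ed}{1-\lambda E}\cdot\tfrac43\lambda|\yb|\le\tfrac12|\yb| .
\]
So $T+I=\theta|\yb|$ for some $\theta\in[0,\frac12]$.

The update changes $y=px-p\wt$ by $-\sgn(\Delta)(T+I)$. The new excess spending is
therefore
\begin{equation}
\label{eq:key}
y-\theta\yb=\tfrac12y+\tfrac12(y-\yb)+\bigl(\tfrac12-\theta\bigr)\yb .
\end{equation}
The update also resets $h$ to $0$ and $\xb$ to the new demand, so the new $\phi_i$
is at most $|y-\theta\yb|+\alpha_2(|u|+|\wt-w||\Delta|)$. Apply the triangle
inequality to~\eqref{eq:key} and compare with~\eqref{eq:phi}. The increase in
$\phi_i$ is at most
\[
-\theta|\yb|+ah|\yb|+\alpha_2|\wt-w||\Delta|
\ \le\ -(T+I)+\alpha_1BI+\tfrac12\alpha_2I\ \le\ -T .
\]

For $j\ne i$, the values $h_j$ and $u_j$ do not change, and neither does $\yb_j$,
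unless $h_j=0$ and $\yb_j=y_j$. Either way, \eqref{eq:phi} shows that $\phi_j$ rises
by at most the absolute change in $y_j$, which is the absolute change in $p_jx_j$.
By Lemma~\ref{lem:transfer} these amounts sum to at most $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The potential is Lipschitz between successive updates, and by
Lemma~\ref{lem:update} it never jumps up. So it is enough to bound its derivative.

Let $\nu=\kappa(\alpha_2-1)/\alpha_2$. Since $\nu\le\kappa\le\frac34a$,
Lemma~\ref{lem:between} and~\eqref{eq:upper} give
$d\phi/dt\le-\nu(L+\alpha_2U)\le-\nu\phi$. If $\phi\ge2\alpha_2U$,
then~\eqref{eq:upper} gives $L\ge\phi/2$, and so $d\phi/dt\le-\frac38a\phi$. The
daily factors follow from $e^{-v}\le1-v/2$ for $0\le v\le1$, together with
$1<\alpha_2<2$.
\end{proof}

\subsection{Bounds on Warehouse Sizes}

Integrating Lemma~\ref{lem:between}, and using Lemma~\ref{lem:update} and
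$\phi\ge0$, gives
\begin{equation}
\label{eq:int}
\int_t^{t'}L\ \le\ \frac{4}{3a}\,\phi(t)
\end{equation}
on any interval where the two constraints hold. To convert this from money into
goods we need a lower bound on the prices.

\begin{lemma}
\label{lem:price}
For all prices $p$ and every good $i$, $\;w_i(p_i^*-p_i)\le\sum_jp_j|x_j-w_j|$.
\end{lemma}

\begin{proof}
Let $A=\{j:p_j<p_j^*\}$, and move from $p^*$ to $p$ one price at a time. Raising a
price outside $A$ does not reduce the spending on $A$, by WGS. Nor does lowering a
price in $A$, for the total spending does not fall and the spending outside $A$
does not rise. Thus $\sum_{j\in A}p_jx_j\ge\sum_{j\in A}p_j^*w_j$. Subtracting
$\sum_{j\in A}p_jw_j$ proves the claim for $i\in A$, and it is trivial for
$i\notin A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:war}]
We consider only times before the first moment, if any, at which a warehouse is
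full or empty. At such times
$|\wt_j-w_j|\le\frac12\kappa rw_j\le\frac{\mu}{24M}w_j$. As $\mu\le M$,
Constraint~\ref{cst:state} holds. By~\eqref{eq:phi},
\begin{equation}
\label{eq:excess}
\sum_jp_j|x_j-w_j|=\sum_j|y_j+u_j|\le2\phi .
\end{equation}
Hence $\sum_jp_jw_j\le M+2\phi$, and so $U\le\mu/24+\phi/12$.

While $\phi\ge\mu/4$, this gives $U\le\phi/4$, and the faster rate of
Theorem~\ref{thm:main} applies. Put $z=4\phi(0)/\mu$ and
$t_0=\frac{8}{3a}\ln\max\{1,z\}$. Since $\phi$ is non-increasing,
$\phi\le\frac\mu4\min\{1,z\}$ from time $t_0$ on. By Lemma~\ref{lem:price}
and~\eqref{eq:excess}, $p_iw_i\ge\mu/2$ from then on.

Before time $t_0$ we use $|x_i-\wt_i|\le(d-1)\wt_i\le\frac{25}{24}(d-1)w_i$. After
it we use $|x_i-\wt_i|\le L/p_i\le2w_iL/\mu$ and~\eqref{eq:int}. Together these give
\[
\int_0^t|x_i-\wt_i|\ \le\
\frac{w_i}{a}\Bigl[3(d-1)\ln\max\{1,z\}+\tfrac23\min\{1,z\}\Bigr]
\ \le\ Rw_i\ \le\ \frac{c_i}{8},
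\]
because $\frac23\min\{1,z\}\le\ln(1+z)$.

Finally, $ds_i/dt=w_i-x_i=-\kappa(s_i-s_i^*)-(x_i-\wt_i)$, so
\[
|s_i(t)-s_i^*|\le e^{-\kappa t}|s_i(0)-s_i^*|+\int_0^t|x_i-\wt_i|
\le\bigl(\tfrac14e^{-\kappa t}+\tfrac18\bigr)c_i .
\]
This is at most $\frac38c_i$. The stocks are continuous, so no warehouse ever fills
or empties, and the bound holds for all $t$.
\end{proof}

\subsection{Extensions}
\label{sec:ext}

{\bf Scaled Steps.}
Suppose that each step~\eqref{eq:rule} is multiplied by an arbitrary factor in
$[h_i,1]$. Its sign is unchanged, $|\Delta_i|\le\lambda p_i$, and both inequalities
in~\eqref{eq:step} remain true. Hence Theorems~\ref{thm:main} and~\ref{thm:war}
hold as stated.

\smallskip\noindent
{\bf The One-Time Market.}
Let $\kappa=0$, so that $\wt_i=w_i$ and $u_i=0$. In the proof of
Lemma~\ref{lem:update} we may then take $B=d-1$, replace $\frac43$ by $1$, and drop
the terms containing $\alpha_2$. So if $x_i\le dw_i$ for all $i$,
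$\alpha_1(d-1)\le1$ and $\lambda E(1+2d)\le1$, then $a\le\frac15$ and no update
increases $\phi$. The proof of Lemma~\ref{lem:between} gives
$d\phi/dt\le-aL\le-a\phi$. Thus $\phi(t)\le e^{-at}\phi(0)$, which implies
Theorem 3 of~\cite{CFR}.

\end{document}
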